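\documentclass[letterpaper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\ldim}{\underline{\dim}_{\,\theta}}
\newcommand{\udim}{\overline{\dim}_{\theta}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ks}{Kra and Schmeling's Theorem}
\newtheorem*{edw}{Edwardes's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\title[Dimensions of classical Denjoy minimal sets]
{Hausdorff and intermediate dimensions of classical Denjoy minimal sets}
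\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  The classical $C^{1+\delta}$ Denjoy map with rotation number
  $\alpha$ preserves a Cantor set of box dimension $\delta$. When
  $\alpha$ has Diophantine class $1<\nu<\infty$, only bounds have been
  available for the Hausdorff dimension of this set. We determine it
  for every irrational $\alpha$, together with all of the lower and
  upper intermediate dimensions. The Hausdorff dimension is not a
  function of $\delta$ and $\nu$. As $\alpha$ runs over the numbers of
  class $\nu$, it takes exactly the values in an explicit closed
  interval with left end-point $\delta/(\delta+(1-\delta)\nu)$. In
  particular, it always exceeds Kra and Schmeling's bound $\delta/\nu$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General setting}
Let $\alpha$ be irrational and $0<\delta<1$. Denjoy's
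construction~\cite{Denjoy} opens each point $n\alpha$ of
$\TT=\mathbb{R}/\ZZ$ into an interval $J_n$. In its \emph{classical}
form the lengths are
\[
\ell_n=|J_n|=c_\delta\,(1+|n|)^{-1/\delta}\qquad(n\in\ZZ),
\]
with $c_\delta$ chosen so that they add up to $1$. The open intervals
$J_n$, called \emph{gaps}, lie in a circle $S^1$ of length $1$, in the
same cyclic order as the points $n\alpha$. What they leave uncovered is
a Cantor set of Lebesgue measure zero,
\[
\Omega=\Omega_\alpha^\delta=S^1\setminus\bigcup_{n\in\ZZ}J_n ,
\]
the \emph{classical Denjoy minimal set}. It is the minimal set of a
$C^{1+\delta}$ diffeomorphism that has rotation number $\alpha$, sends
$J_n$ to $J_{n+1}$, and has derivative $1$ on $\Omega$
(see~\cite{Herman,Norton,KS}).

Throughout, $q_k$ is the denominator of the $k$th convergent of
$\alpha$, and $t_k=\log q_k$. The \emph{Diophantine class} of $\alpha$
is
\[
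\nu=\limsup_{k\to\infty}\frac{t_{k+1}}{t_k}\in[1,\infty].
\]

\subsection{Foundational results}
Denjoy proved that a $C^2$ circle diffeomorphism has no minimal Cantor
set. Norton~\cite{Norton} found a quantitative counterpart: a minimal
Cantor set of a $C^{1+\delta}$ diffeomorphism has upper box dimension at
least $\delta$. Box dimension is governed by the lengths of the gaps.
Hausdorff dimension also depends on their arrangement, and so on the
arithmetic of $\alpha$. This was discovered by Kra and
Schmeling~\cite{KS}, whose results include the following.

\begin{ks}[2002]
  The set $\Omega_\alpha^\delta$ has box dimension $\delta$, and
  $\dimH\Omega_\alpha^\delta\geq\delta/\nu$.
\end{ks}

This settles the case $\nu=1$. Pawelec and Urba\'nski~\cite{PU} later
gave estimates for Hausdorff measures of Denjoy minimal sets.

\subsection{Current directions}
Falconer, Fraser and Kempton~\cite{FFK} introduced a scale of dimensions
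between Hausdorff and box dimension. Let $0<\theta\leq1$, and consider
the infimum of $\sum_i|U_i|^s$ over covers of a set $F$ whose members
have diameters
\[
\Delta^{1/\theta}\leq|U_i|\leq\Delta .
\]
The \emph{lower intermediate dimension} $\ldim F$ is the infimum of the
$s$ for which this quantity has lower limit $0$ as $\Delta\to0$. Asking
for limit $0$ defines the \emph{upper intermediate dimension} $\udim F$.
Both are at least $\dimH F$.

Edwardes~\cite{Edwardes} has recently studied these dimensions for
$\Omega$. For $r\geq1$ put
\[
\lambda(r)=\frac{1}{\delta+(1-\delta)r},\qquad s(r)=\delta\,\lambda(r),
\]
so that $s(r)$ decreases from $s(1)=\delta$ to $s(\infty)=0$. Let
$r_\nu$ be the positive root of
\[
(1-\delta)r^2+\delta r=\nu .
\]

\begin{edw}[2026]
  Let $1<\nu<\infty$. If $\theta\geq1/r_\nu$, then
  $\ldim\Omega=s(1/\theta)$. If $\theta<1/r_\nu$, then
  \[
  \max\{\dimH\Omega,\ s(1/\theta)\}\leq\ldim\Omega\leq
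  s(r_\nu)=\frac{\delta r_\nu}{\nu}.
  \]
\end{edw}

He also shows that the upper bound is the best obtainable from covers
that use a single level of the construction.

\subsection{Our focus}
For $1<\nu<\infty$ these theorems place $\dimH\Omega$ between
$\delta/\nu$ and $\delta r_\nu/\nu$, and they leave the following
problem open:
\begin{quote}
  \emph{Find the Hausdorff dimension of $\Omega_\alpha^\delta$, and its
    intermediate dimensions for all $\theta$.}
\end{quote}
We solve it for every $\alpha$ and $\delta$. The answer records how well
$\alpha$ is approximated by rationals, and also how soon one very good
approximation is followed by another.

\section{Results}\label{sec:results}

We write $\beta=1/\delta$ and $b=1/(1-\delta)$. The supremum of an empty
set of numbers $r>1$ is taken to be $1$.

\subsection{What the Diophantine class determines}
The first result gives the best possible bounds in terms of $\delta$ and
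$\nu$.

\begin{theorem}\label{thm:range}
  Let $0<\delta<1$ and $1<\nu<\infty$. The set of values of
  $\dimH\Omega_\alpha^\delta$, as $\alpha$ runs over the numbers of
  Diophantine class $\nu$, is the interval
  \[
  \bigl[s(\nu),\,s(r_\nu)\bigr]
  =\left[\frac{\delta}{\delta+(1-\delta)\nu},\
    \frac{\delta r_\nu}{\nu}\right].
  \]
\end{theorem}

Since $s(\nu)>\delta/\nu$, the value $\delta/\nu$ never occurs. For
example, when $\delta=1/2$ and $\nu=3$ we have $\delta/\nu=1/6$, while
the possible dimensions form the interval $[1/4,1/3]$.

\subsection{Hausdorff dimension for every rotation number}
The next theorem says which value belongs to a given $\alpha$.

\begin{theorem}\label{thm:hausdorff}
  Let $\alpha$ be irrational and $0<\delta<1$. Let $\rho$ be the
  supremum of the $r>1$ with the following property: for every $K$ there
  are $m\geq1$ and $K\leq k_1<\dots<k_m$ such that
  \begin{equation}\label{eqn:product}
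    \prod_{i=1}^m\left(\frac{q_{k_i+1}}{q_{k_i}^{\,r}}\right)^{(r+b)^{m-i}}
    \geq q_{k_m+1}^{\,1-\lambda(r)} .
  \end{equation}
  Then
  \[
  \dimH\Omega_\alpha^\delta=s(\rho)=\frac{\delta}{\delta+(1-\delta)\rho}.
  \]
\end{theorem}

\begin{remark*}
  Allowing only $m=1$ in~\eqref{eqn:product} gives $r_\nu$ in place of
  $\rho$. This is Edwardes's single-level bound.
\end{remark*}

\subsection{Intermediate dimensions for every rotation number}
Theorem~\ref{thm:hausdorff} is the closed form of a recursion that
computes all of the dimensions together.

\begin{definition}\label{def:recursion}
  Let $r>1$ and $\lambda=\lambda(r)$. For large $T$, let $k_0$ be given
  by $t_{k_0}\leq T<t_{k_0+1}$. Put $X_{k_0}=t_{k_0}$ and
  \begin{equation}\label{eqn:recursion}
    X_{k+1}=X_k+\min\{x_k,t_{k+1}\}-t_k,\qquad
    x_k=\begin{cases}
      r\max\{t_{k_0},\lambda T\}&\text{if }k=k_0,\\
      t_k+b\,(X_k/\lambda-t_k)&\text{if }k>k_0.
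    \end{cases}
  \end{equation}
  The recursion \emph{stops} at the first $k$ with $X_k\leq\lambda t_k$,
  and we then set $E_r(T)=X_k/\lambda$. If it never stops, we set
  $E_r(T)=\infty$.
\end{definition}

\begin{theorem}\label{thm:general}
  For every irrational $\alpha$, every $0<\delta<1$ and every
  $0<\theta\leq1$,
  \begin{align*}
    \dimH\Omega&=s\bigl(\sup\{r>1: E_r(T)<\infty
      \text{ for arbitrarily large }T\}\bigr),\\
    \ldim\Omega&=s\bigl(\sup\{r>1: E_r(T)\leq T/\theta
      \text{ for arbitrarily large }T\}\bigr),\\
    \udim\Omega&=s\bigl(\sup\{r>1: E_r(T)\leq T/\theta
      \text{ for all large }T\}\bigr).
  \end{align*}
\end{theorem}

\subsection{Rotation numbers with regularly growing denominators}
When $t_{k+1}/t_k$ converges to some $\nu\in(1,\infty)$, the recursion
can be solved. Define polynomials in $r$ by
\[
P_0=1,\qquad P_{m+1}=(r+b)P_m-b\,\nu^m,
\]
and let $Q(r)=\max_m P_m(r)$ for $1<r<\nu$. We will see that $Q$ is a
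continuous increasing bijection from $(1,\nu)$ onto $(1,\infty)$.

\begin{theorem}\label{thm:regular}
  Suppose that $t_{k+1}/t_k\to\nu\in(1,\infty)$. Then
  $\dimH\Omega=s(\nu)$, and for $0<\theta<1$,
  \[
  \ldim\Omega=s(r)\ \text{ where }\ Q(r)=\frac1\theta,\qquad\quad
  \udim\Omega=s(r)\ \text{ where }\ r\,Q(r)=\frac1\theta .
  \]
  Each of these two functions of $\theta$ has infinitely many points of
  non-differentiability.
\end{theorem}

\begin{remark*}
  We have $Q(r)=r$ for $r\leq r_\nu$, in agreement with Edwardes's
  Theorem. For these $\alpha$ his upper bound is strict at every
  $\theta<1/r_\nu$. For the $\alpha$ at the right end-point in
  Theorem~\ref{thm:range}, it is attained at every such $\theta$.
\end{remark*}

\subsection{A corollary for other Denjoy maps}
The classical map is extremal among those with derivative $1$ on their
minimal set.

\begin{corollary}\label{cor:other}
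  Let $g$ be an orientation-preserving $C^{1+\delta}$ circle
  diffeomorphism with rotation number $\alpha$ and a minimal Cantor set
  $\Lambda$. Suppose that $g'=1$ on $\Lambda$. Then each of the three
  dimensions in Theorem~\ref{thm:general} is at least as large for
  $\Lambda$ as for $\Omega_\alpha^\delta$. In particular,
  \[
  \dimH\Lambda\geq\frac{\delta}{\delta+(1-\delta)\nu},
  \]
  and no better bound in terms of $\delta$ and $\nu$ holds for these
  maps.
\end{corollary}

\subsection{On the proofs}
Removing the $q_k$ largest gaps leaves $q_k$ arcs. If $q_{k+1}$ is much
larger than $q_k$, then the next gaps enter each of these arcs from both
ends, and become shorter as they approach the middle. Most pieces of the
next level are therefore crowded into a short central core, which is
cheap to cover by one interval. The Three Gaps Theorem is used for
estimates of this kind in~\cite{Edwardes}, and
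Lemma~\ref{lem:subdivision} is the version that we need.

The pieces outside the cores need not be covered straight away. We carry
them forward to later levels, where their own cores can be removed. At
every level we remove the largest cores that we can afford. The number of
pieces still uncovered at level $k$ is then about $e^{X_k}$. The process
ends when we can afford to cover all of them, which takes intervals of
length $e^{-\beta E_r(T)}$.

The same construction proves that no cover does substantially better. We
spread a measure over the pieces that are carried forward, and apply the
mass distribution principle, in the form used in~\cite{FFK}.

\section{Mathematical preliminaries}

\subsection{Asymptotic notations}
We write $f\ll g$ or $g\gg f$ if $f$ is at most a constant multiple of
$g$. The constants may depend on $\alpha$, $\delta$ and the exponents
$r,r',s,\eps$ in use. They never depend on $k$, on $T$, or on the arcs
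being considered. We always take $k$ and $T$ to be large.

\subsection{Continued fractions}
Let $a_k$ be the partial quotients of $\alpha$, and let $\eta_k$ be the
distance from $q_k\alpha$ to the nearest integer. We use the standard
facts (see~\cite{Khinchin}) that $q_k$ grows at least exponentially and
\[
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad
\eta_{k-1}=a_{k+1}\eta_k+\eta_{k+1},\qquad
\frac1{2q_{k+1}}<\eta_k<\frac1{q_{k+1}} .
\]

\subsection{Three Gaps Theorem}
Let $W_k=\{n\in\ZZ:-q_k/2<n\leq q_k/2\}$. The points $n\alpha$ with
$n\in W_k$ are the \emph{points of level $k$}. They cut $\TT$ into $q_k$
open \emph{arcs of level $k$}. For $q_k$ consecutive points of an orbit,
the Three Gaps Theorem~\cite{Sos} gives only two lengths, $\eta_{k-1}$
and $\eta_{k-1}+\eta_k$. So every arc $A$ of level $k$ satisfies
\begin{equation}\label{eqn:lengths}
  \frac1{2q_k}<\eta_{k-1}\leq|A|<2\eta_{k-1}<\frac2{q_k}.
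\end{equation}
The \emph{children} of $A$ are the arcs of level $k+1$ that it contains.

\subsection{Passing between the two circles}\label{sec:circles}
Let $h:S^1\to\TT$ be the continuous monotone map that collapses the
closure of each $J_n$ to $n\alpha$. It maps $\Omega$ onto $\TT$, at most
two-to-one. For an open arc $A\subset\TT$, the closure $\widehat A$ of
$h^{-1}(A)$ is an arc of length
\[
w(A)=\sum_{n\alpha\in A}\ell_n .
\]

Suppose that finitely many open arcs $A_i$ cover all but finitely many
points of $\TT$. Then the closed arcs $\widehat A_i$ cover all but
finitely many points of $\Omega$. Since $\Omega$ has no isolated points,
they cover $\Omega$.

Next, let $\mu$ be a non-atomic probability measure on $\TT$. Push it
forward by the map sending $y$ to the left end-point of $h^{-1}(y)$. This
gives a probability measure $\widehat\mu$ on $\Omega$. If $U\subset S^1$
is a short closed arc and $B$ is the interior of $h(U)$, then
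\begin{equation}\label{eqn:transfer}
  \widehat\mu(U)\leq\mu(B)\qquad\text{and}\qquad|U|\geq w(B).
\end{equation}

Finally, removing the gaps with $|n|\leq N$ leaves $2N+1$ arcs of total
length $\ll N^{1-\beta}$. They can be covered by $\ll N$ arcs of length
$N^{-\beta}$. Hence all the dimensions of $\Omega$ that we consider are
at most $\delta=s(1)$.

\section{A counting lemma}

Let $A$ be an arc of level $k$, and let $R$ be a real number with
$q_k\leq R\leq q_{k+1}$. Call a child of $A$ \emph{$R$-outer} if its
distance from an end-point of $A$ is less than $R\eta_k/q_k$. The other
children are consecutive. Together with the points between them they form
an open arc $A^R$, possibly empty, which we call the \emph{$R$-core} of
$A$.

\begin{lemma}\label{lem:subdivision}
  With $A$ and $R$ as above:
  \begin{itemize}
  \item[\rm\textbf{(a)}] There are at most $6R/q_k$ children that are
    $R$-outer. Their total length lies between
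    $\frac14|A|R/q_{k+1}$ and $12|A|R/q_{k+1}$.
  \item[\rm\textbf{(b)}] If $n\alpha$ is an end-point of an $R$-outer
    child, then $|n|\leq6R$.
  \item[\rm\textbf{(c)}] We have $w(A)\ll q_k^{-\beta}$ and
    $w(A^R)\ll R^{1-\beta}/q_k$.
  \end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
  Write $q=q_k$, $\eta=\eta_k$, $a=a_{k+1}$ and $d=R\eta/q$, so that
  $d\geq\eta$.

  \textbf{Part (a):} Children have lengths in $[\eta,2\eta)$. The total
  length of the outer ones is therefore at least $\min\{|A|,d\}$ and at
  most $2(d+2\eta)\leq6d$. By~\eqref{eqn:lengths},
  \[
  \frac{|A|R}{4q_{k+1}}\leq d\leq\frac{2|A|R}{q_{k+1}},
  \]
  and the claims follow.

  \textbf{Part (b):} Every integer can be written uniquely as $n=i+jq$
  with $i\in W_k$, and then $n\alpha=i\alpha\pm j\eta$. If
  $n\in W_{k+1}$, then $|j|\leq a/2+1$. In this case $n\alpha$ is at
  distance $|j|\eta$ from $i\alpha$. Its distance from any other point of
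  level $k$ is at least
  \[
  \eta_{k-1}-|j|\eta\geq(a-|j|)\eta\geq(|j|-2)\eta .
  \]
  An end-point of an outer child is within $d+2\eta$ of a point of level
  $k$. So it has $|j|\leq R/q+4$, and $|n|\leq R+5q\leq6R$.

  \textbf{Part (c):} For fixed $j$, the points $(i+jq)\alpha$ with
  $i\in W_k$ are $\eta_{k-1}$-separated, so at most two of them lie in
  $A$. None does if $j=0$. If $j\neq0$, then
  $\ell_{i+jq}\ll(|j|q)^{-\beta}$. Summing over $j$ gives
  $w(A)\ll q^{-\beta}$. A point of $A^R$ is at distance at least $d$ from
  all points of level $k$, which forces $|j|\geq R/q$. Hence
  \[
  w(A^R)\ll\sum_{j\geq R/q}(jq)^{-\beta}\ll\frac{R^{1-\beta}}{q}.\qedhere
  \]
\end{proof}

\section{Covers and measures}\label{sec:construction}

In this section we fix $1<r'<r$, and write $\lambda=\lambda(r)$ and
$\lambda'=\lambda(r')$, so that $\lambda<\lambda'<1$. The quantities
$X_k$ and $x_k$ are those of Definition~\ref{def:recursion} for the
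parameter $r$. We interrupt that recursion slightly early, at the first
index $\kappa$ with
\[
X_\kappa\leq\lambda't_\kappa ,
\]
and put $\kappa=\infty$ if there is none. Note that $\kappa>k_0$. The
interruption keeps the constants of Lemma~\ref{lem:subdivision} from
accumulating.

\subsection{Calculations based on~\eqref{eqn:recursion}}
Call $k$ \emph{active} if $x_k<t_{k+1}$, and let $N_k$ be the number of
active indices in $[k_0,k)$. Put $Y_k=t_k-X_k$. Then $Y_{k_0}=0$ and
\begin{equation}\label{eqn:Y}
  Y_{k+1}=Y_k+\max\{0,\ t_{k+1}-x_k\}.
\end{equation}

Call $k$ \emph{exceptional} if $k=k_0$ and $\lambda T>t_{k_0}$. Since
$b(1/\lambda-1)=r-1$, the second formula for $x_k$
in~\eqref{eqn:recursion} holds at every index that is not exceptional.
It can be rewritten as
\begin{equation}\label{eqn:balance}
  \delta t_k+(1-\delta)x_k=X_k/\lambda .
\end{equation}
At an exceptional index we have $x_k=r\lambda T$. Since
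$(1-\delta)r\lambda=1-\delta\lambda$, this gives
\begin{equation}\label{eqn:exceptional}
  (\beta-1)x_k=(\beta-\lambda)T .
\end{equation}

\begin{lemma}\label{lem:recursion}
  The following hold.
  \begin{itemize}
  \item[\rm\textbf{(a)}] The sequence $X_k$ increases until the recursion
    stops, and $X_{k_0+1}\geq T$.
  \item[\rm\textbf{(b)}] If $E_r(T)<\infty$, then $\kappa<\infty$. If
    $\kappa<\infty$, then
    \[
    \lambda'E_{r'}(T)\leq X_\kappa\leq\lambda E_r(T).
    \]
    In particular, $E_{r'}(T)\leq E_r(T)$.
  \item[\rm\textbf{(c)}] There is a constant $C$ such that
    $12^{N_{k+1}}\ll t_k^{\,C}\ll X_k^{\,C}$ for $k_0\leq k<\kappa$.
  \end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
  Before the recursion stops we have $x_k>t_k$. Also $r\lambda>1$, so
  $X_{k_0+1}=\min\{x_{k_0},t_{k_0+1}\}\geq T$. This is~(a).

  The recursion cannot stop before $\kappa$. With~(a), this gives the
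  first assertion of~(b) and the upper bound for $X_\kappa$. Let $X_k'$
  be the sequence for the parameter $r'$. The quantities $r$,
  $r\lambda(r)$ and $1/\lambda(r)$ all increase with $r$, so induction
  gives $X_k'\leq X_k$ as long as both are defined. If $\kappa<\infty$,
  the recursion for $r'$ therefore stops at some $k\leq\kappa$, and
  $\lambda'E_{r'}(T)=X_k'\leq X_k\leq X_\kappa$.

  For $k<\kappa$ we have $X_k>\lambda't_k$. Hence $x_k\geq(1+c)t_k$,
  where $c=\min\{r-1,\ b(\lambda'/\lambda-1)\}>0$. Each active index
  before $\kappa$ thus has $t_{k+1}>(1+c)t_k$. It follows that
  $(1+c)^{N_k}\leq t_k$, and~(c) follows because $N_{k+1}\leq N_k+1$.
\end{proof}

\subsection{The surviving arcs}
We define families $\cF_k$ of arcs of level $k$, for
$k_0\leq k\leq\kappa$. Let $\cF_{k_0}$ consist of all arcs of level
$k_0$. For $k_0\leq k<\kappa$ put
\[
R_k=\exp\min\{x_k,t_{k+1}\}\in[q_k,q_{k+1}].
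\]
If $k$ is active, $\cF_{k+1}$ consists of the $R_k$-outer children of the
arcs in $\cF_k$. If not, it consists of all their children.

By~\eqref{eqn:Y} we have $R_k/q_{k+1}=e^{Y_k-Y_{k+1}}$. So
Lemma~\ref{lem:subdivision}(a) shows that the arcs of $\cF_k$ have total
length at most $12^{N_k}e^{-Y_k}$. By~\eqref{eqn:lengths},
\begin{equation}\label{eqn:count}
  \#\cF_k\leq2\cdot12^{N_k}e^{X_k}.
\end{equation}

\subsection{The cover}

\begin{proposition}\label{prop:cover}
  Let $s>s(r')$. There is $c>0$ such that, whenever $T$ is large and
  $E_r(T)<\infty$, the set $\Omega$ has a cover by arcs $U_i$ with
  \[
  e^{-\beta E_r(T)}\leq|U_i|\leq e^{-\beta T}
  \qquad\text{and}\qquad\sum_i|U_i|^s\ll e^{-cT}.
  \]
\end{proposition}

\begin{proof}[\textbf{Proof}]
  Here $\kappa<\infty$. Take the $R_k$-cores of the arcs in $\cF_k$, for
  all active $k<\kappa$, together with the arcs in $\cF_\kappa$. They
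  cover all but finitely many points of $\TT$. By~\S\ref{sec:circles} it
  suffices to cover the corresponding arcs of $S^1$. We claim that the
  ones coming from level $k$ can be covered by
  \begin{equation}\label{eqn:claim}
    \ll\sigma_k^{\,C}e^{\lambda'\sigma_k}
    \text{ arcs of length }e^{-\beta\sigma_k},
    \qquad\text{for some }\sigma_k\in[T,E_r(T)],
  \end{equation}
  where moreover $\sigma_k\geq t_k$ if $k<\kappa$.

  Suppose first that $k<\kappa$ is active and not exceptional. Take
  $\sigma_k=X_k/\lambda$. It lies in the required range by
  Lemma~\ref{lem:recursion}(a,b), together with $t_{k_0}\geq\lambda T$ in
  the case $k=k_0$. By Lemma~\ref{lem:subdivision}(c)
  and~\eqref{eqn:balance}, each core satisfies
  \[
  w(A^{R_k})\ll e^{-\beta(\delta t_k+(1-\delta)x_k)}=e^{-\beta\sigma_k}.
  \]
  So it needs a bounded number of arcs, and~\eqref{eqn:claim} follows
  from~\eqref{eqn:count} and Lemma~\ref{lem:recursion}(c).

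  If $k$ is active and exceptional, take $\sigma_k=T$.
  By~\eqref{eqn:exceptional}, each of the $q_k$ cores satisfies
  $w(A^{R_k})\ll q_k^{-1}e^{\lambda T}e^{-\beta T}$. Since
  $q_k<e^{\lambda T}$, they need $\ll e^{\lambda T}$ arcs in total.

  If $k=\kappa$, take $\sigma_\kappa=X_\kappa/\lambda'$, which again lies
  in $[T,E_r(T)]$. As $\sigma_\kappa\leq t_\kappa$, every
  $A\in\cF_\kappa$ has
  $w(A)\ll q_\kappa^{-\beta}\leq e^{-\beta\sigma_\kappa}$. We conclude
  by~\eqref{eqn:count} and $12^{N_\kappa}\ll X_\kappa^{\,C}$. This proves
  the claim.

  Put $c=(\beta s-\lambda')/3>0$. Level $k$ contributes
  $\ll e^{-2c\sigma_k}$ to $\sum|U_i|^s$. The total is therefore
  $\ll e^{-cT}\bigl(1+\sum_kq_k^{-c}\bigr)\ll e^{-cT}$.
\end{proof}

\subsection{The measure}

\begin{proposition}\label{prop:measure}
  Let $0<s<s(r)$. For every large $T$ there is a probability measure
  $\widehat\mu$ on $\Omega$ such that
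  \[
  \widehat\mu(U)\ll|U|^s\qquad\text{whenever}\qquad
  e^{-\beta E_{r'}(T)}\leq|U|\leq e^{-\beta T}.
  \]
  The case $E_{r'}(T)=\infty$ is allowed.
\end{proposition}

\begin{proof}[\textbf{Proof}]
  Give each arc of $\cF_{k_0}$ a mass equal to its length. Divide the
  mass of each arc of $\cF_k$ among its children in $\cF_{k+1}$, in
  proportion to their lengths. If $\kappa<\infty$, finish by spreading
  the mass uniformly over each arc of $\cF_\kappa$. By
  Lemma~\ref{lem:subdivision}(a), the masses satisfy
  \begin{equation}\label{eqn:mass}
    \mu(A)\leq4^{N_k}e^{Y_k}|A|\leq2\cdot4^{N_k}e^{-X_k}
    \qquad(A\in\cF_k).
  \end{equation}
  If $\kappa=\infty$, this bound tends to $0$ by
  Lemma~\ref{lem:recursion}(c). In either case we obtain a non-atomic
  probability measure $\mu$ on $\TT$. Let $\widehat\mu$ be as
  in~\S\ref{sec:circles}.

  We may assume that $U$ is a closed arc and that the interior $B$ of
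  $h(U)$ is non-empty. Write $s=(1-\eps)\delta\lambda$.
  By~\eqref{eqn:transfer} it is enough to prove that $\mu(B)\ll|U|^s$.
  When $\kappa<\infty$, Lemma~\ref{lem:recursion}(b) and the lower bound
  on $|U|$ give
  \begin{equation}\label{eqn:last}
    e^{-X_\kappa}\leq e^{-\lambda'E_{r'}(T)}\leq|U|^{\delta\lambda}.
  \end{equation}
  There are three cases.

  \textbf{Case 1:} \emph{$B$ contains $M\geq2$ points of level $k_0$.}
  Then $\mu(B)\ll M/q_{k_0}$ and $|U|\gg Mq_{k_0}^{-\beta}$. Since
  $q_{k_0}\leq e^T$ and $|U|\leq e^{-\beta T}$,
  \[
  \mu(B)\ll|U|\,e^{(\beta-1)T}\leq|U|^\delta\leq|U|^s .
  \]

  \textbf{Case 2:} \emph{$\kappa<\infty$ and $B$ contains at most one
    point of level $\kappa$.} Then $B$ meets at most two arcs of
  $\cF_\kappa$. By~\eqref{eqn:mass}, Lemma~\ref{lem:recursion}(c)
  and~\eqref{eqn:last},
  \[
  \mu(B)\ll X_\kappa^{\,C}e^{-X_\kappa}\ll e^{-(1-\eps)X_\kappa}\leq|U|^s.
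  \]

  \textbf{Case 3:} \emph{For some $k_0\leq k<\kappa$, the arc $B$
    contains at most one point of level $k$ and at least two of level
    $k+1$.} Let $M$ be the number of arcs of $\cF_{k+1}$ that meet $B$.
  We may assume $M\geq1$. These arcs are children of at most two arcs of
  level $k$. So Lemma~\ref{lem:subdivision}(a) if $k$ is active,
  and~\eqref{eqn:lengths} if it is not, show that
  \[
  u:=Mq_k/R_k\ll1 .
  \]
  Put $L=Me^{-X_{k+1}}=ue^{-X_k}$. By~\eqref{eqn:mass} and
  Lemma~\ref{lem:recursion}(c) we have $\mu(B)\ll X_k^{\,C}L$. Since
  $L\ll e^{-X_k}$, this gives $\mu(B)\ll L^{1-\eps}$. It remains to show
  that
  \begin{equation}\label{eqn:goal}
    L\ll|U|^{\delta\lambda}.
  \end{equation}

  Suppose that $M=1$. If $k+1=\kappa$, then~\eqref{eqn:goal}
  is~\eqref{eqn:last}. Otherwise $L\leq q_{k+1}^{-\lambda}$, while
  $|U|\gg q_{k+1}^{-\beta}$ because $B$ contains a point of level $k+1$.
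  Again~\eqref{eqn:goal} holds.

  Suppose that $M\geq2$. Then $B$ contains at least $M-1$ end-points
  $n\alpha$ of arcs of $\cF_{k+1}$. Each has $|n|\leq6R_k$. This is
  Lemma~\ref{lem:subdivision}(b) if $k$ is active, and is trivial if not.
  Therefore
  \[
  |U|\gg MR_k^{-\beta}=u\,R_k^{1-\beta}/q_k
  \geq u\,e^{-\beta(\delta t_k+(1-\delta)x_k)} .
  \]
  If $k$ is not exceptional, then~\eqref{eqn:balance} and $u\ll1$ give
  \[
  |U|^{\delta\lambda}\gg u^{\delta\lambda}e^{-X_k}\gg L .
  \]
  If $k$ is exceptional, then $L=M/R_k$, and~\eqref{eqn:exceptional}
  gives
  \[
  L\ll|U|\,R_k^{\beta-1}\leq|U|\,e^{(\beta-\lambda)T}
  \leq|U|^{\delta\lambda}.
  \]
  This proves~\eqref{eqn:goal}.
\end{proof}

\section{Proofs of the general formulas}

\subsection{Proofs of Theorems~\ref{thm:general}
  and~\ref{thm:hausdorff}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
  Put $\Delta=e^{-\beta T}$, so that
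  $\Delta^{1/\theta}=e^{-\beta T/\theta}$. Choose one of the three
  formulas. Let $D$ be the dimension on its left, and $S$ the set of
  numbers $r$ on its right.

  Let $r\in S$, $1<r'<r$ and $s>s(r')$. Apply
  Proposition~\ref{prop:cover} at the values of $T$ provided by the
  definition of $S$. The resulting covers are admissible for $D$, and
  their sums $\sum|U_i|^s$ tend to $0$. So $D\leq s$. Letting $r'\to r$,
  we get $D\leq s(r)$. Since also $D\leq s(1)$ by~\S\ref{sec:circles}, we
  have $D\leq s(\sup S)$.

  Now suppose that $\sup S<r'<r$ and $0<s<s(r)$. As $r'\notin S$, the
  three formulas give, respectively:
  \begin{itemize}
  \item $E_{r'}(T)=\infty$ for all large $T$;
  \item $E_{r'}(T)>T/\theta$ for all large $T$;
  \item $E_{r'}(T)>T/\theta$ for arbitrarily large $T$.
  \end{itemize}
  For such a $T$, let $\{U_i\}$ be a cover of $\Omega$ with
  $|U_i|\leq\Delta$. In the last two cases assume also that
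  $|U_i|\geq\Delta^{1/\theta}$. Proposition~\ref{prop:measure} gives
  \[
  1\leq\sum_i\widehat\mu(U_i)\ll\sum_i|U_i|^s ,
  \]
  with a constant independent of $T$. Hence $D\geq s$, and so
  $D\geq s(\sup S)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:hausdorff}}]
  Fix $r>1$, and continue~\eqref{eqn:recursion} indefinitely, without
  stopping. Then $E_r(T)<\infty$ if and only if
  $Y_k\geq(1-\lambda)t_k$ for some $k$. Since $b/\lambda=r+b-1$, at every
  index that is not exceptional we have
  \begin{equation}\label{eqn:maxplus}
    Y_{k+1}=\max\bigl\{Y_k,\ (r+b)Y_k+t_{k+1}-rt_k\bigr\}.
  \end{equation}
  Replacing $T$ by $t_{k_0}$ does not decrease $Y_{k_0+1}$, and hence
  does not decrease any later $Y_k$. So in the first formula of
  Theorem~\ref{thm:general} it suffices to consider $T=t_{k_0}$, for
  which no index is exceptional. Induction on~\eqref{eqn:maxplus} then
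  gives
  \[
  Y_k=\max\ \sum_{i=1}^m(r+b)^{m-i}\,(t_{k_i+1}-rt_{k_i}),
  \]
  the maximum being over $m\geq0$ and $k_0\leq k_1<\dots<k_m<k$. The sum
  is the logarithm of the left side of~\eqref{eqn:product}.

  If $Y_k\geq(1-\lambda)t_k$, then a maximizing tuple is non-empty, and
  it satisfies~\eqref{eqn:product} because $t_k\geq t_{k_m+1}$.
  Conversely, a tuple with $k_1\geq k_0$ that
  satisfies~\eqref{eqn:product} gives $Y_k\geq(1-\lambda)t_k$ for
  $k=k_m+1$. Thus $\rho$ is the first supremum in
  Theorem~\ref{thm:general}.
\end{proof}

We note that
\begin{equation}\label{eqn:rhobounds}
  r_\nu\leq\rho\leq\nu ,
\end{equation}
where $r_\infty=\infty$. Indeed, if $r>\nu$ and $K$ is large, then every
factor on the left of~\eqref{eqn:product} is less than $1$. On the other
hand, for $m=1$ that inequality reads
$t_{k_1+1}\geq((1-\delta)r^2+\delta r)\,t_{k_1}$, which holds infinitely
often if $r<r_\nu$.

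\subsection{Proof of Corollary~\ref{cor:other}}

\begin{proof}[\textbf{Proof}]
  Let $I$ be a gap of $\Lambda$ and $L_n=|g^n(I)|$. Since $g'=1$ at the
  end-points of $g^n(I)$, we have $|L_{n+1}/L_n-1|\ll L_n^\delta$. Also
  $L_n\to0$ as $|n|\to\infty$. Hence
  $|L_{n+1}^{-\delta}-L_n^{-\delta}|\ll1$, and so $L_n\gg\ell_n$, with
  constants depending on $g$.

  Let $h$ be the monotone semiconjugacy from $g$ to the rotation,
  normalized by $h(I)=0$. It maps $\Lambda$ onto $\TT$. As
  in~\S\ref{sec:circles} we can lift $\mu$ to $\Lambda$, and
  then~\eqref{eqn:transfer} holds with $|U|\gg w(B)$. The proof of
  Proposition~\ref{prop:measure} used nothing else about $\Omega$. So the
  lower bounds in Theorem~\ref{thm:general} hold for $\Lambda$.

  The displayed bound now follows from~\eqref{eqn:rhobounds}. It is
  attained by classical maps: by Theorem~\ref{thm:range} if
  $1<\nu<\infty$, and by~\eqref{eqn:rhobounds} if $\nu$ is $1$ or
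  $\infty$.
\end{proof}

\section{Proofs of the explicit results}

It is convenient to remove the scale from~\eqref{eqn:maxplus}. With
$v_k=Y_k/t_k$ and $\omega_k=t_{k+1}/t_k$, it becomes
\[
v_{k+1}=\Phi(r,\omega_k,v_k),\qquad
\Phi(r,\omega,v)=\frac{\max\{v,\ \omega-r(1-v)+bv\}}{\omega},
\]
and the recursion stops when $v_k\geq1-\lambda(r)$. For $0\leq v\leq1$
the function $\Phi$ is continuous, increasing in $v$, and non-increasing
in $r$. The second entry of the maximum minus the first is
$\omega-1-(b/\lambda)(1-\lambda-v)$. Hence
\begin{equation}\label{eqn:idle}
  \Phi(r,\omega,v)=v/\omega\qquad\text{if}\quad
  \omega-1\leq(b/\lambda)(1-\lambda-v).
\end{equation}
If $r<\nu$ and $0\leq v\leq1$, then
\begin{equation}\label{eqn:progress}
  \Phi(r,\nu,v)-v=\frac{(\nu-r)(1-v)+bv}{\nu}
  \geq\frac{\min\{\nu-r,\ b\}}{\nu}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:regular}}

\begin{proof}[\textbf{Proof}]
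  Let $1<r<\nu$. We first describe $Q$. We have
  \[
  P_{m+1}-P_m=(b/\lambda)(P_m-\lambda\nu^m).
  \]
  So $P_m$ increases until the first index $m(r)$ at which
  $P_m\leq\lambda\nu^m$, and does not increase afterwards. This index is
  finite by~\eqref{eqn:progress}, applied to $v=1-P_m/\nu^m$. Thus
  $Q(r)=P_{m(r)}(r)$. From $P_{m+1}'=P_m+(r+b)P_m'$ we see that
  $P_m'(r)>0$ for $1\leq m\leq m(r)+1$.

  Write $m=m(r)$. If $P_m(r)<\lambda\nu^m$, then $m(\cdot)$ is constant
  near $r$, and $Q=P_m$ there. If $P_m(r)=\lambda\nu^m$, then
  $Q=\max\{P_m,P_{m+1}\}$ near $r$. In that case $P_{m+1}-P_m$ vanishes
  at $r$ with positive derivative, because $\lambda$ is decreasing, and
  so $Q$ has a corner at $r$. It follows that $Q$ is continuous, with
  positive one-sided derivatives.

  Near $r=1$ we have $Q(r)=P_1(r)=r$. As $r\to\nu$ we have
  $P_m(r)\to\nu^m$ for each $m$, so $Q(r)\to\infty$ and $m(r)\to\infty$.
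  Hence $Q$ is an increasing bijection onto $(1,\infty)$ with infinitely
  many corners.

  We now claim that
  \begin{equation}\label{eqn:limits}
    \liminf_{T\to\infty}\frac{E_r(T)}{T}=Q(r),\qquad
    \limsup_{T\to\infty}\frac{E_r(T)}{T}=r\,Q(r).
  \end{equation}
  Since $E_r(T)$ is non-decreasing in $r$, all the assertions follow
  from~\eqref{eqn:limits}, Theorem~\ref{thm:general}
  and~\eqref{eqn:rhobounds}.

  Let $T$ be large. For $k>k_0$ we have $x_k\leq rt_k<t_{k+1}$. So from
  the index $k_0+1$ onward, the recursion is
  \[
  X_{k+1}=(r+b)X_k-bt_k .
  \]
  If we continue this formula past the stopping index, then, just as for
  $P_m$, the value at the stopping index is the largest. Thus
  $\lambda E_r(T)=\max_{m\geq1}X_{k_0+m}$, provided that the recursion
  stops.

  Let $T\to\infty$ along a sequence for which
  $T/t_{k_0}\to z\in[1,\nu]$, and put
  \[
  \tau=\min\bigl\{\max\{1,\lambda z\},\ \nu/r\bigr\}.
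  \]
  Then $X_{k_0+m}/t_{k_0}\to P_m^\tau$ for each $m\geq1$, where
  \[
  P_1^\tau=r\tau,\qquad P_{m+1}^\tau=(r+b)P_m^\tau-b\,\nu^m .
  \]
  By~\eqref{eqn:progress} some $P_m^\tau$ is negative, so the recursion
  stops within a bounded number of steps. Therefore
  \[
  \frac{E_r(T)}{T}\to\frac{F(\tau)}{\lambda z},\qquad
  \text{where}\quad F(\tau)=\max_{m\geq1}P_m^\tau .
  \]
  Each $P_m^\tau$ is an affine function of $\tau$ with non-positive
  constant term, so $F(\tau)/\tau$ is non-decreasing. Moreover
  $F(1)=Q(r)$, and $F(\nu/r)=\nu Q(r)$ because
  $P_m^{\nu/r}=\nu P_{m-1}$.

  Since $1<1/\lambda<r<\nu$, the points $1/\lambda$ and
  $\nu/(r\lambda)$ divide $[1,\nu]$ into three intervals. On the first,
  $F(\tau)/(\lambda z)$ decreases from $Q(r)/\lambda$ to $Q(r)$. On the
  second it is non-decreasing, from $Q(r)$ to $rQ(r)$. On the third it
  decreases from $rQ(r)$ to $Q(r)/\lambda$. Every $z\in(1,\nu)$ arises
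  from some sequence of values of $T$, so~\eqref{eqn:limits} follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:range}}

\begin{proof}[\textbf{Proof}]
  By Theorem~\ref{thm:hausdorff} and~\eqref{eqn:rhobounds}, the dimension
  always lies in the stated interval. To construct examples, note that
  for $\omega\geq1$ the choice $a_{k+1}=\lceil q_k^{\omega-1}\rceil$
  gives $t_{k+1}=\omega t_k+O(1)$. Taking $\omega=\nu$ for every $k$,
  with $q_1\geq2$, gives the value $s(\nu)$ by Theorem~\ref{thm:regular}.

  It remains to obtain $s(r_0)$ for a given $r_0\in[r_\nu,\nu)$. Put
  $V=1-\lambda(r_0)$, and define $u_0=0$ and
  $u_{i+1}=\Phi(r_0,\nu,u_i)$. By~\eqref{eqn:progress} there is a first
  $m\geq1$ with $u_m\geq V$. By~\eqref{eqn:idle} we have
  $\Phi(r_0,1,u_{m-1})=u_{m-1}<V$. So there is $\omega\in(1,\nu]$ with
  \[
  \Phi(r_0,\omega,u_{m-1})=V .
  \]
  If $m=1$, this says that $\omega=r_0/\lambda(r_0)$, which forces
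  $r_0=r_\nu$ and $\omega=\nu$. Thus the word $(\nu,\dots,\nu,\omega)$ of
  length $m$ always contains $\nu$.

  Build the continued fraction of $\alpha$ by alternating \emph{blocks}
  and \emph{pauses}. A block consists of $m$ partial quotients, chosen as
  above with the exponents $\nu,\dots,\nu,\omega$. The $j$th pause is a
  string of partial quotients equal to $1$, long enough to multiply $t_k$
  by at least $j$. As $j\to\infty$, the ratios $\omega_k$ in the $j$th
  block tend to $(\nu,\dots,\nu,\omega)$, and those in the $j$th pause
  tend to $1$ uniformly. In particular $\alpha$ has class $\nu$. We run
  the recursion with $T=t_{k_0}$, where $k_0$ is the beginning of a late
  block, so that $v_{k_0}=0$.

  Let $1<r<r_0$. If the recursion has not stopped sooner, then by
  monotonicity and continuity of $\Phi$ it reaches the end of the block
  with $v_k\geq V-o(1)$. As $V>1-\lambda(r)$, it stops there. Hence
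  $\dimH\Omega\leq s(r)$ by Theorem~\ref{thm:general}.

  Let $r>r_0$, and choose $V'$ with $V<V'<1-\lambda(r)$. By monotonicity
  and continuity there is $\eps>0$ such that, if a late block is entered
  with $v_k\leq\eps$, then $v_k\leq V'$ throughout that block. In the
  pause that follows, \eqref{eqn:idle} applies at every step. So $v_k$
  decreases, and the next block is entered with $v_k\leq1/j\leq\eps$. By
  induction the recursion never stops, that is, $E_r(T)=\infty$.
  Proposition~\ref{prop:measure}, with this $r$ in the role of $r'$, and
  the mass distribution principle now give $\dimH\Omega\geq s(r)$.

  Letting $r\to r_0$ from both sides, we obtain $\dimH\Omega=s(r_0)$.
\end{proof}

\end{document}
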